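\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An $O(\sqrt{\log k})$-Approximation for Sparsest Cuts of Size $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a randomized polynomial-time algorithm that approximates the sparsest cut of an undirected graph within a factor of $O(\sqrt{\log k})$, where $k$ is the number of elements that an optimal cut deletes. The result holds for vertex, edge and hyperedge cuts, with arbitrary deletion costs and arbitrary vertex weights. It improves on the $O(\log k)$ ratio of Anand, Lee, Li and Saranurak [STOC'24], and it contains the $O(\sqrt{\log n})$ ratios of Arora, Rao and Vazirani for edge cuts, and of Feige, Hajiaghayi and Lee for vertex cuts. Our starting point is the decomposition of a DFS tree into internal components and hanging subtrees, which Kosinas developed for connectivity oracles under vertex failures. We use it to show that one can either find a sparse cut at once, or move all the weight of the graph to heavy terminals while approximately preserving both sides of \emph{every} vertex cut. We then round a semidefinite relaxation with a loss that depends only on the terminals on the small side of the optimal cut. As further consequences, we get an $O(\sqrt{\log t})$-approximation for unit-cost vertex cuts in graphs of treewidth $t$, and a deterministic linear-time algorithm for small, nearly balanced separators.
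\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem definition}
Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. Every vertex $v$ has a rational \emph{cost} $c(v)>0$ and a rational \emph{weight} $w(v)\geq 0$, and we extend $c$ and $w$ to sets by summation. A \emph{vertex cut} is a partition $(L,S,R)$ of $V$, with possibly empty parts, such that no edge joins $L$ and $R$. Its \emph{size} is $|S|$, and its \emph{sparsity} is
\[
\phi_w(L,S,R)=\frac{c(S)}{\min\{w(L\cup S),\,w(R\cup S)\}},
\]
or $\infty$ if the denominator is zero. (Dividing by the product of the two weights, instead of their minimum, gives the same quantity up to scaling and a factor of two.) We study the following question:

\begin{quote}
\emph{``Suppose that $G$ has a sparsest cut of size $k$. How well can we approximate its sparsity in polynomial time, as a function of $k$ alone?''}
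\end{quote}

The same question applies to edge cuts, which are a special case (see Section~\ref{section:edges}). It is a natural one, because a bottleneck of a huge network may consist of a handful of nodes or links, and a ratio that grows with $n$ takes no advantage of this.

Two kinds of guarantees are known. Semidefinite programming gives a ratio of $O(\sqrt{\log n})$ \cite{ARV,FHL}, and a more recent approach gives ratios that are logarithmic in $k$ \cite{ALLS}. Neither dominates the other. As far as we know, it was open whether $O(\sqrt{\log k})$ is attainable, even for edge cuts with unit costs and unit weights.

We may assume that $G$ is connected and that $w(V)>0$. Indeed, if two components have positive weight, then there is a cut of sparsity zero, and components of weight zero can be ignored. Under this assumption, every cut of finite sparsity has $S\neq\emptyset$.

\subsection{Our contribution}
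Our main result is the following.

\begin{theorem}
\label{theorem:main}
There is a randomized polynomial-time algorithm that, given $G$, $c$ and $w$, returns a vertex cut. With probability at least $1-2^{-n}$, its sparsity is at most
\[
O\big(\sqrt{\log(|S|+2)}\big)\cdot\phi_w(L,S,R)
\]
for every vertex cut $(L,S,R)$ of $G$, where the hidden constant is absolute.
\end{theorem}

Three features of this statement deserve mention:

\begin{enumerate}[label={(\arabic*)}]
\item The ratio depends on the \emph{number} of deleted vertices. It does not depend on their cost, on the weights of the two sides, or on $n$.
\item The algorithm is not given $k$, and it competes against all cuts. Thus, it also benefits from a small cut that is only nearly optimal.
\item Since $|S|\leq n$, the ratio is always $O(\sqrt{\log n})$. A ratio of $o(\sqrt{\log k})$ for all $k$ would improve on \cite{FHL} in the worst case, which we do not achieve.
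\end{enumerate}

For a set $U$ of vertices of a graph or hypergraph, let $\partial U$ be the set of (hyper)edges that meet both $U$ and its complement. When the costs are on the (hyper)edges, the sparsity of $U$ is $c(\partial U)/\min\{w(U),w(V\setminus U)\}$.

\begin{corollary}
\label{corollary:edges}
The sparsest cut of a graph or hypergraph, with positive costs on the (hyper)edges and nonnegative weights on the vertices, can be approximated in randomized polynomial time within a factor of $O(\sqrt{\log(k+2)})$, where $k=|\partial U|$ for an optimal set $U$.
\end{corollary}

Feature (2) gives the following, for which no tree decomposition is needed (see Section~\ref{section:treewidth}).

\begin{corollary}
\label{corollary:treewidth}
If all costs are equal to $1$ and $G$ has treewidth $t$, then the algorithm of Theorem~\ref{theorem:main} has ratio $O(\sqrt{\log(t+2)})$, whatever the size of the optimal cut.
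\end{corollary}

To prove Theorem~\ref{theorem:main}, we first replace the weights with coarser ones, so that the small side of the optimal cut contains few vertices of nonzero weight. For edge cuts, this is done by chopping a spanning tree into subtrees of similar weight. For vertex cuts this fails, because the removal of one vertex may break the tree into $\Omega(n)$ parts.

The same obstacle arises in connectivity oracles for vertex failures, and we borrow the way around it from the work of Kosinas~\cite{Kos23,Kos25}. When vertices are removed from a \emph{DFS tree}, only few of the remaining parts lie above a removed vertex. All others are complete subtrees, and their neighbors are ancestors. In \cite{Kos23,Kos25}, the removed vertices are the failures that are given in a query. Here we choose them ourselves, and we use the back-edges of the complete subtrees to carry weight. The outcome is the following (see Section~\ref{section:moving}).

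\begin{theorem}
\label{theorem:sample}
Suppose that $w(V)\geq 1$, and that $c(v)\geq 1$ for every vertex $v$. With $O(n+m)$ deterministic work and one maximum flow computation on a network of size $O(n+m)$, we can find one of the following:
\begin{enumerate}[label={(\alph*)}]
\item A vertex cut with $\phi_w\leq 1$.
\item Weights $\omega$, all of whose nonzero values are at least $1$, such that $\omega(V)=w(V)$ and
\[
|\omega(U)-w(U)|\leq 6c(S)
\]
for every vertex cut $(L,S,R)$ and every $U\in\{L,R,L\cup S,R\cup S\}$.
\end{enumerate}
\end{theorem}

The same construction applies to balanced separators. Call $S$ an \emph{$\alpha$-separator} if every connected component of $G\setminus S$ has weight at most $\alpha w(V)$.

\begin{theorem}
\label{theorem:balanced}
Let $k\geq 1$, $2/3\leq\alpha<1$ and $0<\varepsilon\leq 1$. If $G$ has an $\alpha$-separator of size at most $k$, then we can find an $(\alpha+\varepsilon)$-separator of size at most $k$ deterministically, in $2^{O(k/\varepsilon)}(n+m)$ time.
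\end{theorem}

\subsection{Previous work}
Table~\ref{table:ratios} lists the best polynomial-time ratios that we are aware of.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & Deleted elements & Costs & Ratio\\ \hline\hline
Arora, Rao and Vazirani~\cite{ARV} & edges & arbitrary & $O(\sqrt{\log n})$\\ \hline
Feige, Hajiaghayi and Lee~\cite{FHL} & vertices & arbitrary & $O(\sqrt{\log n})$\\ \hline
Louis and Makarychev~\cite{LM} & hyperedges & arbitrary & $O(\sqrt{\log n})$\\ \hline
Anand et al.~\cite{ALLS} & edges & unit & $O(\log k)$\\ \hline
Anand et al.~\cite{ALLS} & vertices & unit & $O(\log k+\log\log n)$\\ \hline
\textbf{This paper} & all three & arbitrary & $O(\sqrt{\log k})$\\ \hline
\end{tabular}
\caption{Approximation ratios for sparsest cut, where $k\geq 2$ bounds the number of elements that an optimal cut deletes. The fifth row is a simplified form of the bound that \cite{ALLS} derive from random sample sets. \label{table:ratios}}
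\end{table}

The closest work is that of Anand, Lee, Li and Saranurak~\cite{ALLS}, and our overall plan is theirs. They first pass to a set of terminals that represents all sparse cuts, extending the \emph{sample sets} of Feige and Mahdian~\cite{FM}. Then they solve a problem in which the optimal side has few terminals. We improve both steps. For vertex cuts, their terminals are chosen at random, and the dependence on $n$ comes from this choice. Theorem~\ref{theorem:sample} is deterministic and has no such loss. In the second step, their linear programming approach loses a logarithmic factor, whereas we lose its square root.

A ratio of $O(\sqrt{\log k})$ was known for \emph{balanced} vertex separators, with a relaxed balance in the output \cite{FHL}. In that setting, both sides have a constant fraction of the weight, and so few terminals can represent the entire graph. The small side of a sparsest cut may have a tiny fraction of the weight. The total number of terminals is then not bounded in terms of $k$, and we do not know which of them lie on the small side.

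The ingredients of our second step have the following origins. The relaxation combines the spreading constraints of Bansal et al.~\cite{Bansal} with vertex lengths, and the final threshold rounding is as in \cite{FHL}. The separation of the vectors follows \cite{ARV,Lee}, and Lemma~\ref{lemma:chaining} is a weighted, local version of the proof in the lecture notes of Barak and Steurer~\cite{BS}. The principle that this argument depends only on the local growth of the metric is central to the work of Chang, Naor and Ren~\cite{CNR}. We prove the version that we need in full.

\subsection{Related work}

\paragraph{Balanced separators.}
Building on the detection sets of Kleinberg~\cite{Kleinberg}, Feige and Mahdian~\cite{FM} gave a $2^{O(k)}n^{O(1)}$-time algorithm for the problem of Theorem~\ref{theorem:balanced}, for fixed $\varepsilon$. It is randomized for general graphs, and deterministic for graphs of bounded degree and for edge separators. (It also has a further guarantee concerning exact balance, which we do not address.) Representing subtrees by single vertices, and guessing the sides of those vertices, goes back to Reed~\cite{Reed}; see also \cite{BF}.

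\paragraph{Connected partitions.}
The balanced crown decomposition of Casel et al.~\cite{Casel} also divides a graph into connected parts of similar weight and light components that hang from a small set. Proposition~\ref{proposition:partition} is a simpler statement of this kind, which the DFS tree provides in linear time.

\paragraph{Vertex failures.}
The distinction between internal components and hanging subtrees was introduced in \cite{Kos23}. In \cite{Kos25} it gives an optimal oracle for three failures, and a method for counting components through the \emph{isolated} hanging subtrees. Those subtrees are also the source of outcome (a) in Theorem~\ref{theorem:sample}. For other recent oracles, see \cite{BFSW,LLPSW}.

\paragraph{General demands.}
For sparsest edge cuts with arbitrary pairwise demands, the best known ratio is $O(\sqrt{\log n})$ \cite{CNR}. Our results cover demands that are products of vertex weights, and we do not know how to extend them to arbitrary demands.

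\subsection{Organization}
Section~\ref{section:framework} develops the DFS-based construction, and proves Theorems~\ref{theorem:sample} and \ref{theorem:balanced}. Section~\ref{section:design} derives Theorem~\ref{theorem:main} and its corollaries from one further statement, Proposition~\ref{proposition:local}. The tools for this proposition are given in Section~\ref{section:toolkit}, and its proof is completed in Section~\ref{section:rounding}. Arithmetic operations on weights have unit cost. As is customary, we treat the solution of a semidefinite program and the sampling of Gaussians as exact. We have not tried to optimize the constants.

\section{The DFS-based framework for weighted vertex cuts}
\label{section:framework}

\subsection{Basic definitions and notation}
For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$. Fix a DFS tree $T$ of $G$ with root $r$, and number the vertices $1,\dots,n$ in preorder, so that every vertex is smaller than its proper descendants. We write $p(v)$ for the parent of $v$, $T(v)$ for the set of descendants of $v$ (including $v$), and $T[u,v]$ for the tree path between $u$ and $v$.

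Every edge of $G$ joins a vertex with one of its ancestors \cite{Tarjan}. We use this in the following form:
\begin{equation}
\label{eq:dfs}
\text{every vertex of } N(T(u)) \text{ is a proper ancestor of } u.
\end{equation}

\subsection{Internal components and hanging subtrees}
Let $X$ be a set of vertices. Following \cite{Kos23,Kos25}, a component of $T\setminus X$ with root $u$ is \emph{internal} if $T(u)$ meets $X$, and it is a \emph{hanging subtree} otherwise. An internal component contains the parent of some vertex of $X$, and so there are at most $|X|$ of those. The number of hanging subtrees is not bounded in terms of $|X|$, but (\ref{eq:dfs}) applies to each of them. A hanging subtree is \emph{isolated} if all its neighbors are in $X$.

We will construct $X$ from the bottom up, and we call its vertices \emph{hubs}. A vertex becomes a hub when one unit of weight has gathered at it. It keeps about one unit, and refuses the rest. The two types of components tell us what to do with a refused part. If it is internal, then a hub directly below it can take it, and no hub is asked twice. If it is a hanging subtree, then we offer it to its other neighbors, which by (\ref{eq:dfs}) have not been processed yet. It remains unclaimed only if it is isolated.

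\subsection{Computing the hubs and their clusters}
Algorithm~\ref{algorithm:partition} implements this idea. Every hub $x$ creates a \emph{cluster} $K_x$, and every other vertex $u$ creates a \emph{piece} $P_u$. A piece is \emph{unused} until it is added to another piece or to a cluster. Thus, the clusters and the unused pieces always form a partition of the processed vertices.

\begin{algorithm}[h]
\caption{\textsf{Compute the hubs and their clusters}}
\label{algorithm:partition}
\DontPrintSemicolon
$X\leftarrow\emptyset$\;
\For{$v\leftarrow n$ down to $1$}{
  let $\mathcal{P}$ be the set of unused pieces that have been offered to $v$\;
  \eIf{$w(v)+\sum_{P\in\mathcal{P}}w(P)<1$}{
    create the piece $P_v$ from $v$ and all pieces in $\mathcal{P}$\;
    \lIf{$v\neq r$}{offer $P_v$ to $p(v)$}
  }{
    $X\leftarrow X\cup\{v\}$, $K_v\leftarrow\{v\}$\;
    \lWhile{$w(K_v)<1$}{remove a piece from $\mathcal{P}$ and add it to $K_v$}
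    \ForEach{$P_u\in\mathcal{P}$ with $p(u)=v$ and $T(u)\cap X=\emptyset$}{
      offer $P_u$ to every vertex of $N(P_u)\setminus\{v\}$\label{line:offer}\;
    }
  }
}
\ForEach{$x\in X\setminus\{r\}$\label{line:final}}{
  \lIf{$p(x)$ lies in an unused piece}{add this piece to $K_x$}
}
\end{algorithm}

\begin{lemma}
\label{lemma:pieces}
For every vertex $u\notin X$, the following hold:
\begin{enumerate}[label={(\arabic*)}]
\item $P_u$ is a connected subset of $T(u)\setminus X$, and $w(P_u)<1$.
\item $P_u$ contains every $z\in T(u)$ such that $T[u,z]$ has no hub.
\item Every vertex to which $P_u$ is offered is a proper ancestor of $u$, has a neighbor in $P_u$, and is still unprocessed at the time of the offer.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the order of processing. By (1) and (3) for the earlier vertices, every piece that is merged into $P_u$ is a connected subset of $T(u)\setminus X$ that contains a neighbor of $u$. The bound on the weight is the condition of the \textbf{if}. This gives (1).

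For (2), let $z\neq u$, and let $u'$ be the child of $u$ on $T[u,z]$. By induction, $z\in P_{u'}$. Until $u$ is processed, $P_{u'}$ has been offered only to $u$. So it is still unused at that time, and it becomes part of $P_u$.

Statement (3) is clear for the offer to $p(u)$. Line~\ref{line:offer} applies to $P_u$ only while $p(u)$ is processed, and only if $T(u)$ has no hub. Then $P_u=T(u)$, by (1) and (2). By (\ref{eq:dfs}), all neighbors of $P_u$ other than $p(u)$ are proper ancestors of $p(u)$, and so they are processed later.
\end{proof}

\begin{proposition}
\label{proposition:partition}
Suppose that $w(V)\geq 1$. In $O(n+m)$ time, Algorithm~\ref{algorithm:partition} computes a nonempty set $X$, and a partition of $V$ into clusters $K_x$ (for $x\in X$) and a family $\mathcal{I}$, such that:
\begin{enumerate}[label={(\arabic*)}]
\item Every $K_x$ is connected, and it has $K_x\cap X=\{x\}$, $w(K_x)\geq 1$ and $w(K_x\setminus\{x\})<3$.
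\item Every $P\in\mathcal{I}$ is a connected component of $G\setminus X$, and it has $w(P)<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $X$ were empty, then Lemma~\ref{lemma:pieces} would give $P_r=V$ and $w(V)<1$. So $X\neq\emptyset$. Let $\mathcal{I}$ consist of the pieces that are unused at the end.

Every piece that is added to $K_x$ is connected, contains no hub, and contains a neighbor of $x$. The \textbf{while} loop stops as soon as $w(K_x)\geq 1$, and every piece has weight less than $1$. Thus, the pieces that it adds have total weight less than $2$. The loop of Line~\ref{line:final} adds at most one more. This proves (1).

Now let $P_u\in\mathcal{I}$. Suppose that $T(u)$ contains a hub, and let $x$ be one of minimum depth. Then $p(x)\in P_u$, by Lemma~\ref{lemma:pieces}(2), and so the loop of Line~\ref{line:final} would have used $P_u$. Therefore $T(u)$ has no hub, and in particular $u\neq r$. A vertex that does not become a hub takes all unused pieces that have been offered to it. Hence $p(u)$ is a hub, and $P_u$ was offered to all its other neighbors in Line~\ref{line:offer}. For the same reason, these are hubs too. This proves (2).

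For the running time, we store every piece as a linked list together with its weight, and we propagate upwards a flag that tells whether $T(u)$ contains a hub. The pieces that reach Line~\ref{line:offer} are distinct hanging subtrees of $T\setminus X$, and so they are disjoint. Scanning their edges takes $O(n+m)$ time in total, which also bounds the number of offers. Before Line~\ref{line:final}, one pass over the unused pieces labels every vertex with the piece that contains it.
\end{proof}

\subsection{Moving the weight to the hubs}
\label{section:moving}
The weight of a cluster can simply be moved to its hub. It remains to distribute the weight of the isolated subtrees among their neighbors.

\begin{remark}
This step may fail, and outcome (a) of Theorem~\ref{theorem:sample} cannot be avoided. Consider a star with unit costs, whose center has weight zero and whose leaves have a large total weight, split evenly into very small amounts. Any $\omega$ as in (b) vanishes on almost all leaves, and the center alone cuts those leaves off. The point of the proof is that every failure exhibits a sparse cut, as it does here.
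\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:sample}]
Apply Proposition~\ref{proposition:partition}, and build the following network. The source has an arc of capacity $w(P)$ to every $P\in\mathcal{I}$. Every $P$ has an arc of infinite capacity to every hub in $N(P)$. Every hub $x$ has an arc of capacity $3c(x)$ to the sink. Compute a maximum flow.

\emph{Suppose that some arc of the source is not saturated.} Then a minimum cut gives a family $\mathcal{Q}\subseteq\mathcal{I}$ of total weight more than $3c(Z)$, where $Z=\bigcup_{P\in\mathcal{Q}}N(P)$. Since $G$ is connected, we have $Z\neq\emptyset$, and so $c(Z)\geq 1$. Add members of $\mathcal{Q}$ to a set $L$, one at a time, until $w(L)\geq c(Z)$. Then $w(L)<c(Z)+1\leq 2c(Z)$, and the remaining members of $\mathcal{Q}$ have weight more than $c(Z)$. Since $N(L)\subseteq Z$, the triple $(L,Z,V\setminus(L\cup Z))$ is a vertex cut, and its sparsity is at most $1$.

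\emph{Suppose that all arcs of the source are saturated.} Move the weight of every cluster to its hub. Split the weight of every vertex of every $P\in\mathcal{I}$ among $N(P)$, in proportion to the flow. Let $\omega$ be the resulting weights. Then $\omega(V)=w(V)$, $\omega$ vanishes outside $X$, and $\omega(x)\geq w(K_x)\geq 1$ for $x\in X$.

Fix a vertex cut $(L,S,R)$. We bound the total weight that is moved from one of its three parts to another.
\begin{itemize}
\item At most $|S|$ of the clusters and members of $\mathcal{I}$ meet $S$. Each of them moves less than $3$ units, since the weight of a hub stays in place. This accounts for at most $3|S|\leq 3c(S)$.
\item A cluster that avoids $S$ is connected, and so it lies within $L$ or within $R$. It contributes nothing.
\item A set $P\in\mathcal{I}$ that avoids $S$ lies within $L$ or within $R$, and each of its neighbors is in the same part or in $S$. So its weight changes part only if it is sent to a hub in $S$. These hubs receive at most $3c(S)$ units of flow in total.
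\end{itemize}
Thus, at most $6c(S)$ units change part, which proves (b).
\end{proof}

\subsection{Computing a balanced separator}
As a first application, we prove Theorem~\ref{theorem:balanced}. Scale the weights so that $w(V)=6k/\varepsilon$, and apply Proposition~\ref{proposition:partition}. Then $|X|\leq 6k/\varepsilon$.

We try all partitions $(X_L,X_S,X_R)$ of $X$ with $|X_S|\leq k$. For each of them, we search for a set $S'\subseteq V\setminus X$, of size at most $k-|X_S|$, that separates $X_L$ from $X_R$ in $G\setminus X_S$. This takes at most $k+1$ searches for an augmenting path. If $S'$ exists, then we test in linear time whether $S=X_S\cup S'$ is an $(\alpha+\varepsilon)$-separator. The total time is $O(3^{6k/\varepsilon}k(n+m))$, and we have to show that some test succeeds.

Let $S^*$ be an $\alpha$-separator of size at most $k$. There is a vertex cut $(L^*,S^*,R^*)$ with $w(L^*),w(R^*)\leq\alpha w(V)$. To get it, add the components of $G\setminus S^*$ to $L^*$ in decreasing order of weight, until $w(L^*)\geq w(V)/3$ or none is left, and recall that $\alpha\geq 2/3$. Consider the partition of $X$ that this cut induces. The set $S^*\setminus X$ shows that the search for $S'$ succeeds.

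Let $C$ be a component of $G\setminus S$. It cannot meet both $X_L$ and $X_R$, and so we may assume by symmetry that all its hubs are in $X_L$. If $C$ has no hub and meets a member of $\mathcal{I}$, then it is contained in that member, and $w(C)<1\leq\varepsilon w(V)$. Otherwise, take $u\in C\setminus L^*$. Notice that $u$ is not a hub. Let $U$ be the cluster or member of $\mathcal{I}$ that contains $u$. We claim that $U$ meets $S\cup S^*$.

If it does not, then $U\subseteq C\cap R^*$, because $U$ is connected. If $U$ is a cluster, then its hub is in $C\cap X_R$, which is impossible. If $U\in\mathcal{I}$, then $C$ contains a hub, and so $U$ has a neighbor in $C$. This neighbor is a hub, and therefore it is in $L^*$. But no edge joins $L^*$ and $R^*$. This proves the claim.

At most $2k$ sets $U$ meet $S\cup S^*$, and the non-hub vertices of each have weight less than $3$. We conclude that $w(C)\leq w(L^*)+6k\leq(\alpha+\varepsilon)w(V)$. \qed

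\section{Designing an algorithm with ratio $O(\sqrt{\log k})$}
\label{section:design}
Theorem~\ref{theorem:sample} allows us to work with weights whose nonzero values are at least $1$. For such weights we have the following, which we prove in Sections~\ref{section:toolkit} and \ref{section:rounding}.

\begin{proposition}
\label{proposition:local}
There are an absolute constant $\gamma\geq 1$ and a randomized polynomial-time algorithm with the following property. Its input is a graph with costs $c$, weights $\omega$ whose nonzero values are at least $1$, and a number $s\geq 1$. If there is a vertex cut $(L,S,R)$ with $0<\omega(L)\leq\min\{s,\omega(V)/2\}$, then, with probability at least $1-2^{-n}$, it returns a vertex cut with
\[
\phi_\omega\leq\gamma\sqrt{\ln(2s)}\cdot\frac{c(S)}{\omega(L)}.
\]
\end{proposition}

Let $(L^*,S^*,R^*)$ be a cut that minimizes $\sqrt{\log(|S|+2)}\cdot\phi_w(L,S,R)$. Let $\phi^*$ be its sparsity, let $k=|S^*|\geq 1$, and suppose that $w(L^*)\leq w(R^*)$. Let $\Lambda$ be the smallest integer with
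\begin{equation}
\label{eq:Lambda}
\Lambda\geq 28\gamma\sqrt{\ln(6\Lambda k)}.
\end{equation}
Then $\Lambda\geq 28$. Since $\ln(6\Lambda k)=\ln(2k)+\ln(3\Lambda)$, we also have $\Lambda=O(\sqrt{\log(k+2)})$. We will show that it is enough to find a cut of sparsity at most $1$ under the next two assumptions.

\begin{assumption}
\label{assumption:scale}
We know $k$, all costs are at least $1$, $c(S^*)\leq 2k$, and $\Lambda k\leq w(L^*\cup S^*)\leq 2\Lambda k$.
\end{assumption}

\begin{assumption}
\label{assumption:light}
Every vertex $v$ has $w(v)<c(v)$.
\end{assumption}

To justify Assumption~\ref{assumption:scale}, we guess $k$, and two integer powers of two, $\hat c$ and $\hat w$, such that $c(S^*)\leq\hat c<2c(S^*)$ and $\hat w\leq w(L^*\cup S^*)<2\hat w$. The number of guesses is polynomial in the length of the input. We try all of them, and we keep the cut that is sparsest in the original instance. For each guess, we replace the costs and the weights with
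\[
\max\{1,\,k\,c(v)/\hat c\}\qquad\text{and}\qquad\Lambda k\,w(v)/\hat w,
\]
respectively. For the right guess, the new cost of $S^*$ is at most $k+k$, and Assumption~\ref{assumption:scale} holds. An original cost is at most $\hat c/k$ times the new one. Thus, a cut of sparsity at most $1$ in the new instance has original sparsity at most $\Lambda\hat c/\hat w\leq 4\Lambda\phi^*$, as Theorem~\ref{theorem:main} requires.

From now on, $c$ and $w$ refer to the new instance. If a vertex $v$ violates Assumption~\ref{assumption:light}, then $(\emptyset,\{v\},V\setminus\{v\})$ has sparsity at most $1$, and we are done.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Apply Theorem~\ref{theorem:sample}. In outcome (a) we are done, so suppose that we get weights $\omega$ as in (b). The two assumptions give $w(S^*)\leq 2k$, and so $w(R^*)\geq w(L^*)\geq\Lambda k-2k$. Since $6c(S^*)\leq 12k$ and $\Lambda\geq 28$, we have
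\[
\omega(L^*),\,\omega(R^*)\geq\Lambda k-14k\geq\Lambda k/2
\qquad\text{and}\qquad
\omega(L^*)\leq 2\Lambda k+12k\leq 3\Lambda k.
\]
Hence the smaller of $\omega(L^*)$ and $\omega(R^*)$ lies between $\Lambda k/2$ and $\min\{3\Lambda k,\omega(V)/2\}$. We run the algorithm of Proposition~\ref{proposition:local} with $s=3\Lambda k$. With probability at least $1-2^{-n}$, it returns a cut $(L,S,R)$ with
\[
\phi_\omega(L,S,R)\leq\gamma\sqrt{\ln(6\Lambda k)}\cdot\frac{2k}{\Lambda k/2}\leq\frac17,
\]
where we used (\ref{eq:Lambda}). So both $\omega(L\cup S)$ and $\omega(R\cup S)$ are at least $7c(S)$. Now we apply Theorem~\ref{theorem:sample}(b) to \emph{this} cut, whatever its size. We get that both $w(L\cup S)$ and $w(R\cup S)$ are at least $c(S)$. Therefore, $\phi_w(L,S,R)\leq 1$.
\end{proof}

\subsection{The case of edge cuts and hyperedge cuts}
\label{section:edges}
Here we prove Corollary~\ref{corollary:edges}. We may assume that at least two vertices have positive weight. Let $U_0$ consist of one of them, and let $\psi<\infty$ be the sparsity of $U_0$. If $\psi=0$, we return $U_0$. Otherwise, we form the incidence graph. The node of a hyperedge $e$ has cost $c(e)$ and weight $0$. An original vertex keeps its weight, and has cost $\psi\cdot w(V)$.

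Every set $U$ gives a vertex cut of the incidence graph with $S=\partial U$ and the same sparsity, where every other hyperedge goes to the side of its vertices. Conversely, let $(L,S,R)$ be the cut that Theorem~\ref{theorem:main} returns. If $S$ contains an original vertex, then the cut has sparsity at least $\psi$, and we return $U_0$. Otherwise, $U=L\cap V$ has $\partial U\subseteq S$ and the same side weights as the cut, and we return $U$. \qed

\subsection{The case where $G$ has treewidth $t$}
\label{section:treewidth}
Here we prove Corollary~\ref{corollary:treewidth}. Let $q=t+1$, and let $(L,S,R)$ be a sparsest cut with $w(L)\leq w(R)$. By Theorem~\ref{theorem:main}, it suffices to show that some cut of size at most $12q$ has sparsity at most $3\phi_w(L,S,R)$. We use the standard fact that, for every $S'\subseteq V$, there is a vertex cut $(A,Z,B)$ with $|Z|\leq q$ and $|A\cap S'|,|B\cap S'|\leq 2|S'|/3$ \cite{RS}.

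Call a pair $(L',S')$ of disjoint sets a \emph{region} if $L'\subseteq L$, $S'\subseteq L\cup S$ and $N(L')\subseteq S'$. Its \emph{size} is $|S'|$. We start from the region $(L,S)$. As long as some region $(L',S')$ has size more than $12q$, we take $(A,Z,B)$ as above, we let $Z'=Z\cap(L'\cup S')$, and we replace $(L',S')$ with
\[
\big(L'\cap A,\,(S'\cap A)\cup Z'\big)\qquad\text{and}\qquad\big(L'\cap B,\,(S'\cap B)\cup Z'\big).
\]
These are regions, and together they cover $L'\cup S'$. Each has size at most $2|S'|/3+q$, and their total size is at most $|S'|+2q$.

Consider the sum of $\max\{0,\text{size}-3q\}$ over all regions. If both new regions have size at least $3q$, then a split reduces this sum by at least $q$. Otherwise, it reduces it by at least $|S'|/3-q\geq q$. So there are at most $|S|/q$ splits, and the final regions have total size at most $3|S|$. They cover $L\cup S$, and so one of them has $|S'|/w(L'\cup S')\leq 3|S|/w(L\cup S)$. Finally, $V\setminus L'$ contains $R\cup S$, whose weight is at least $w(L'\cup S')$. Thus, $(L',S',V\setminus(L'\cup S'))$ is the desired cut. \qed

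\section{The toolkit for the rounding}
\label{section:toolkit}
In the rest of the paper we work in the setting of Proposition~\ref{proposition:local}. Let $X$ be the set of vertices with $\omega(x)>0$, which we call \emph{terminals}, and let $W=\min\{s,\omega(V)/2\}$.

\subsection{The semidefinite relaxation}
We have a vector $z_v$ and a length $y_v\geq 0$ for every vertex $v$. We write $q_v=\|z_v\|^2$ and $d(u,v)=\|z_u-z_v\|^2$. The program minimizes $\sum_v c(v)y_v$ subject to the following:
\begin{enumerate}[label={(C\arabic*)}]
\item $\sum_{x\in X}\omega(x)q_x=1$.
\item $d(u,v)\leq y_u+y_v$, for every edge $(u,v)$.
\item The squared distances between the points of $\{z_v\mid v\in V\}\cup\{0\}$ satisfy the triangle inequality.
\item $\sum_{x\in X}\omega(x)\ip{z_a}{z_x}\leq Wq_a$, for every $a\in X$.
\end{enumerate}

Let $(L,S,R)$ be a cut with $0<\omega(L)\leq W$. Give all vertices of $L$ the same vector of squared norm $1/\omega(L)$, and give all other vertices the zero vector. Let $y_v=1/\omega(L)$ for $v\in S$, and $y_v=0$ otherwise. This is a feasible solution. Therefore, the optimal value $\sigma$ satisfies
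\begin{equation}
\label{eq:value}
\sigma\leq c(S)/\omega(L).
\end{equation}

We fix an optimal solution. The instances of (C3) that involve the origin give
\begin{equation}
\label{eq:origin}
0\leq\ip{z_u}{z_v}\leq\min\{q_u,q_v\}\qquad\text{and}\qquad|q_u-q_v|\leq d(u,v).
\end{equation}
Let $Y$ be the set of terminals with a nonzero vector, and let $\bar z_a=z_a/\|z_a\|$ for $a\in Y$. We use two probability measures on $X$, namely $\mu(x)=\omega(x)q_x$ and $\pi(x)=\omega(x)/\omega(V)$, and their average $\lambda=(\mu+\pi)/2$.

\subsection{Some useful properties of close terminals}
For a standard Gaussian variable $\xi$, define
\[
\delta=\frac{\Pr[1\leq\xi\leq 2]\cdot\Pr[\xi\leq-6]}{16},\qquad
\tau=\big\lceil\sqrt{2\ln(2s)}\,\big\rceil,\qquad
\Delta=\frac{\delta^2}{6\tau}.
\]
Thus, $\delta$ is an absolute constant. We say that two terminals $a,b\in Y$ are \emph{close} if $d(a,b)\leq\Delta\max\{q_a,q_b\}$. Let $N_t(a)$ be the set of terminals that can be reached from $a$ in at most $t$ steps between close terminals. In particular, $a\in N_t(a)$.

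The next lemma is the only place where we use that the nonzero weights are at least $1$. It is the reason why the number of terminals does not enter the ratio.

\begin{lemma}
\label{lemma:close}
Let $a\in Y$ and $0\leq t\leq\tau$. Then $\|\bar z_a-\bar z_b\|\leq\delta$ for every $b\in N_t(a)$, and $|N_t(a)|\leq 2s$.
\end{lemma}
\begin{proof}
By (\ref{eq:origin}), the squared norms of two close terminals differ by a factor of at most $1/(1-\Delta)$. So every terminal in $N_t(a)$ has squared norm at most $q_a/(1-t\Delta)\leq 2q_a$, and every step of a walk of at most $t$ steps from $a$ has $d$-length at most $2\Delta q_a$. Let $\eta=2\tau\Delta=\delta^2/3$. By (C3), every $b\in N_t(a)$ has $d(a,b)\leq\eta q_a$. Then (\ref{eq:origin}) gives $(1-\eta)q_a\leq q_b\leq(1+\eta)q_a$, and so
\[
\ip{z_a}{z_b}=\tfrac12\big(q_a+q_b-d(a,b)\big)\geq(1-\eta)q_a.
\]
It follows that $\ip{\bar z_a}{\bar z_b}\geq(1-\eta)/\sqrt{1+\eta}\geq 1-3\eta/2$, and therefore $\|\bar z_a-\bar z_b\|^2\leq 3\eta=\delta^2$.

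Furthermore, $\omega(b)\geq 1$, and so every $b\in N_t(a)$ contributes at least $q_a/2$ to the left side of (C4). All other terms are nonnegative, by (\ref{eq:origin}). Hence $|N_t(a)|\leq 2W\leq 2s$.
\end{proof}

\subsection{The conflicts of a random projection}
Let $g$ be a standard Gaussian vector, and let $\xi_a=\ip{\bar z_a}{g}$ for $a\in Y$. Define
\[
A_0=\{a\in Y\mid\xi_a\geq 1\}\qquad\text{and}\qquad B_0=\{b\in Y\mid\xi_b\leq-1\}.
\]
A \emph{conflict} is a pair $(b,a)\in B_0\times A_0$ of close terminals. The conflicts form a bipartite graph, and we let $D$ be a vertex cover of it with minimum $\lambda(D)$. We can find $D$ with a maximum flow computation.

We need two standard facts about a standard Gaussian vector $g$ (see \cite[Section~2.5 and Theorem~3.20]{BLM}):
\begin{enumerate}[label={(G\arabic*)}]
\item If $v_1,\dots,v_\ell$ have norm at most $\delta$, then $\E\max_i\ip{v_i}{g}\leq\delta\sqrt{2\ln\ell}$.
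\item If $F$ is $\delta$-Lipschitz, then the variance of $F(g)$ is at most $\delta^2$.
\end{enumerate}

\begin{lemma}
\label{lemma:chaining}
We have $\E[\lambda(D)]\leq\delta$.
\end{lemma}

\begin{remark}
If $D$ is usually heavy, then there is usually a large matching of conflicts. By chaining such matchings, the largest projection that we can reach grows by a constant per step, on average. But after $\tau$ steps we can still reach only $2s$ terminals, and (G1) limits their projections.
\end{remark}

\begin{proof}
By linear programming duality in bipartite graphs, there are values $h(b,a)\geq 0$ on the conflicts, with total $\lambda(D)$, such that
\[
\mathit{out}(v):=\sum_a h(v,a)\leq\lambda(v)\qquad\text{and}\qquad\mathit{in}(v):=\sum_b h(b,v)\leq\lambda(v)
\]
for every $v\in Y$. Replacing $g$ with $-g$ exchanges $A_0$ and $B_0$, and reverses all conflicts. So we can choose $h$ as a function of the pair $(A_0,B_0)$, in such a way that this replacement reverses $h$. Since $g$ and $-g$ have the same distribution, we get
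\begin{equation}
\label{eq:symmetry}
\E[\mathit{in}(v)-\mathit{out}(v)]=0\qquad\text{for every }v\in Y.
\end{equation}

For $0\leq t\leq\tau$, define
\[
M_t(v)=\max_{u\in N_t(v)}(\xi_u-\xi_v)\qquad\text{and}\qquad\Phi_t=\sum_{v\in Y}\lambda(v)\,\E[M_t(v)].
\]
Then $\Phi_0=0$. By Lemma~\ref{lemma:close}, $M_t(v)$ is the maximum of at most $2s$ linear functions of $g$, each of norm at most $\delta$. In particular, it is $\delta$-Lipschitz. Since $\lambda(Y)\leq 1$, (G1) gives
\begin{equation}
\label{eq:upper}
\Phi_\tau\leq\delta\sqrt{2\ln(2s)}\leq\delta\tau.
\end{equation}

Now let $t<\tau$. We always have $M_{t+1}(b)\geq M_t(b)$. If $(b,a)$ is a conflict, then $N_t(a)\subseteq N_{t+1}(b)$ and $\xi_a-\xi_b\geq 2$, and so $M_{t+1}(b)\geq M_t(a)+2$. Thus, for every $b\in Y$,
\[
\lambda(b)M_{t+1}(b)\geq\big(\lambda(b)-\mathit{out}(b)\big)M_t(b)+\sum_a h(b,a)\big(M_t(a)+2\big).
\]
Summing over $b$ and taking expectations, we get
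\[
\Phi_{t+1}\geq\Phi_t+2\,\E[\lambda(D)]+\sum_{v\in Y}\E\big[(\mathit{in}(v)-\mathit{out}(v))\,M_t(v)\big].
\]
By (\ref{eq:symmetry}), we may replace $M_t(v)$ with $M_t(v)-\E[M_t(v)]$ in the last sum. We have $|\mathit{in}(v)-\mathit{out}(v)|\leq\lambda(v)$, and (G2) implies $\E\big|M_t(v)-\E[M_t(v)]\big|\leq\delta$. So the last sum is at least $-\delta\lambda(Y)\geq-\delta$.

Adding these inequalities for $t=0,\dots,\tau-1$, we get $\Phi_\tau\geq\tau(2\,\E[\lambda(D)]-\delta)$. Together with (\ref{eq:upper}), this proves the lemma.
\end{proof}

\section{The case where one side has weight at most $s$}
\label{section:rounding}
We can now complete the proof of Proposition~\ref{proposition:local}. Let $B_1=B_0\cup(X\setminus Y)$, and let
\[
A=A_0\setminus D\qquad\text{and}\qquad B=B_1\setminus D.
\]
The set $A$ will supply weight to one side of the cut, and $B$ will keep the other side heavy.

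\subsection{Finding two large separated sets}

\begin{lemma}
\label{lemma:large}
With probability at least $\delta$, we have $\mu(A)\pi(B)\geq\delta$.
\end{lemma}
\begin{proof}
Fix $a\in Y$, and call a terminal $b$ \emph{far} from $a$ if $\ip{z_a}{z_b}\leq 2q_a/3$. By (C4) and (\ref{eq:origin}), the terminals that are not far from $a$ have total weight at most $3W/2\leq 3\omega(V)/4$. So the far ones have $\pi$-measure at least $1/4$.

We claim that $\Pr[a\in A_0,\,b\in B_1]\geq 16\delta$ for every far $b$. If $b\notin Y$, then this probability is $\Pr[\xi_a\geq 1]$, and the claim is clear. Otherwise, let $\rho=\ip{\bar z_a}{\bar z_b}$. By (\ref{eq:origin}), we have $\rho\geq 0$ and
\[
\rho^2=\frac{\ip{z_a}{z_b}}{q_a}\cdot\frac{\ip{z_a}{z_b}}{q_b}\leq\frac23.
\]
Write $\xi_b=\rho\,\xi_a+\sqrt{1-\rho^2}\,\xi'$, where $\xi'$ is a standard Gaussian variable that is independent of $\xi_a$. If $1\leq\xi_a\leq 2$ and $\xi'\leq-6$, then $\xi_b\leq 2-6/\sqrt3<-1$. This event has probability $16\delta$, which proves the claim.

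Since $\mu(Y)=1$, it follows that $\E[\mu(A_0)\pi(B_1)]\geq 4\delta$. All measures are at most $1$, and so
\[
\mu(A)\pi(B)\geq\mu(A_0)\pi(B_1)-\mu(D)-\pi(D)=\mu(A_0)\pi(B_1)-2\lambda(D).
\]
By Lemma~\ref{lemma:chaining}, we get $\E[\mu(A)\pi(B)]\geq 2\delta$. A random variable with values in $[0,1]$ and mean at least $2\delta$ is at least $\delta$ with probability at least $\delta$.
\end{proof}

\subsection{Extracting the vertex cut}
Suppose that the event of Lemma~\ref{lemma:large} occurs. For every vertex $v$, define
\[
f(v)=\max\Big\{0,\ \max_{a\in A}\big(\Delta q_a-d(a,v)\big)\Big\}.
\]
This function has three properties:
\begin{enumerate}[label={(\roman*)}]
\item We have $f(a)\geq\Delta q_a$ for every $a\in A$. Therefore, $\sum_v\omega(v)f(v)\geq\Delta\mu(A)$.
\item We have $f(b)=0$ for every $b\in B$. To see this, let $a\in A$. If $b\in Y$, then $a$ and $b$ are not close, because $D$ covers all conflicts, and so $d(a,b)>\Delta q_a$. If $b\notin Y$, then $d(a,b)=q_a>\Delta q_a$.
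\item For every edge $(u,v)$, (C3) and (C2) give $|f(u)-f(v)|\leq d(u,v)\leq y_u+y_v$.
\end{enumerate}

For $\theta>0$, let
\[
L_\theta=\{v\mid f(v)-y_v>\theta\},\qquad
S_\theta=\{v\mid|f(v)-\theta|\leq y_v\},\qquad
R_\theta=\{v\mid f(v)+y_v<\theta\}.
\]
By (iii), this is a vertex cut. A vertex $v$ belongs to $S_\theta$ for an interval of thresholds of length at most $2y_v$, and so
\[
\int_0^\infty c(S_\theta)\,d\theta\leq 2\sigma.
\]

The set $L_\theta\cup S_\theta$ contains $F_\theta=\{v\mid f(v)\geq\theta\}$. By (ii), the set $R_\theta\cup S_\theta$ contains $B$, and $\omega(B)=\pi(B)\omega(V)\geq\pi(B)\omega(F_\theta)$. Thus, both sets have weight at least $\pi(B)\omega(F_\theta)$. By (i),
\[
\int_0^\infty\min\{\omega(L_\theta\cup S_\theta),\,\omega(R_\theta\cup S_\theta)\}\,d\theta
\geq\pi(B)\sum_v\omega(v)f(v)\geq\Delta\mu(A)\pi(B)\geq\Delta\delta.
\]

Comparing the two integrals, we see that some $\theta>0$ gives a cut with
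\[
\phi_\omega(L_\theta,S_\theta,R_\theta)\leq\frac{2\sigma}{\Delta\delta}=\frac{12\tau}{\delta^3}\,\sigma\leq\frac{34}{\delta^3}\sqrt{\ln(2s)}\cdot\frac{c(S)}{\omega(L)}.
\]
Here we used (\ref{eq:value}) and $\tau\leq 2\sqrt{2\ln(2s)}$. The thresholds define only $O(n)$ different cuts, and so we can try all of them. Finally, we repeat the rounding with $\lceil n/\delta\rceil$ independent Gaussian vectors, and we keep the sparsest cut. By Lemma~\ref{lemma:large}, all repetitions fail with probability at most $(1-\delta)^{n/\delta}\leq 2^{-n}$. This proves Proposition~\ref{proposition:local} with $\gamma=34/\delta^3$. \qed

\end{document}
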